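# Curve operators are Berezin–Toeplitz operators in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché and Paul proved that the curve operators of the SU(2) skein TQFT are Toeplitz operators when the surface is a once-punctured torus or a four-punctured sphere and the moduli space is smooth. We prove this for every genus and any number of marked points, provided there are no reducible flat connections. The expansion holds to all orders, in operator norm, on the whole moduli space. We also determine the line bundle and the subprincipal symbol. The main tool is a rigidity theorem for quantizations of closed symplectic manifolds with $H_1=0$.

## 1. Introduction

### Setting

Let $\Sigma$ be a closed oriented surface of genus $g$ with $n\ge1$ marked points. Let $\Sigma^\circ$ be their complement and $\mu_i$ a loop around the $i$-th point. Let $V_r$ be the Hilbert space of [BHMV] at $A=-e^{i\pi/2r}$, with colours $c_i\in\{1,\dots,r-1\}$ shifted by one as in [MP]. A multicurve $\gamma\subset\Sigma^\circ$ acts on $V_r$ by a self-adjoint operator $T_r^\gamma$, bounded uniformly in $r$.

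We let $k\to\infty$ along integer progressions
$$r=r_0+kq,\qquad c_i=c_i^0+kq_i,$$
where $\sum q_i$ and $\sum(c_i^0-1)$ are even. Put $t_i=\pi q_i/q$ and
$$M=\{\rho:\pi_1\Sigma^\circ\to \mathrm{SU}_2\ :\ \operatorname{tr}\rho(\mu_i)=2\cos t_i\}/\text{conjugation}.$$
Let $f_\gamma(\rho)$ be the product of $-\operatorname{tr}\rho(\gamma_j)$ over the components $\gamma_j$ of $\gamma$. We treat two cases, in both of which every $\rho\in M$ is irreducible.

* **(I)** $0<t_i<\pi$, no sum $\sum\pm t_i$ lies in $2\pi\mathbb Z$, $M\neq\emptyset$, and $d:=3g-3+n\ge1$.
* **(II)** $n=1$, $g\ge2$, $r=2k$ and $c_1=r-1$. Here $\rho(\mu_1)=-1$ and $d:=3g-3$.

Call the sequence *balanced* in case (II), and in case (I) when $\pi c_i/r=t_i$ for all $k$. The regime of [MP] is balanced.

The space $M$ is a closed manifold of dimension $2d$ with symplectic form $\omega=\pm\frac1{2\pi}\int_\Sigma\operatorname{tr}(a\wedge b)$; the sign is fixed in §6. It carries a Hermitian line bundle $L$ with connection of curvature $-iq\omega$. Fix a compatible complex structure with $H^{0,2}(M)=0$, for example one induced by a complex structure on $\Sigma$. Write $K_M$ for the canonical bundle and $\Theta$ for Chern curvature. If $\omega=i\sum g_{j\bar l}\,dz_j\wedge d\bar z_l$, put $\Delta=\sum g^{j\bar l}\partial_j\partial_{\bar l}$.

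### Previous results

* Marché and Paul [MP, Result 1] proved that curve operators are Toeplitz operators on $M$, and computed two terms of the symbol, for $(g,n)=(1,1)$ and $(0,4)$. In these cases $M=S^2$. Paul [P] treated singular cases for the same two surfaces. The unpunctured torus is treated in [CM].
* Detcherry [D1] proved the conjectures of [MP] on matrix coefficients in every genus. In [D2] he represented curve operators as Toeplitz operators in a local sense, on an open set of action-angle coordinates. This excludes the locus where those coordinates degenerate.
* In case (II), and its $\mathrm{SU}(N)$ analogue, Andersen and Gammelgaard [AG] state a theorem of Andersen approximating curve operators by Toeplitz operators with error $o(1)$. They conjecture a full expansion in terms of the formal Hitchin connection.
* Ioos, Kazhdan and Polterovich [IKP] proved that quantizations of $S^2$ and $T^2$ of the expected dimension are conjugate to Berezin–Toeplitz quantizations up to $O(1/k)$. They leave general manifolds open.

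I know of no previous full Toeplitz expansion of curve operators on all of $M$ when $d>1$.

### New results

For a Hermitian holomorphic line bundle $K$, let $B^K(f)$ be multiplication by $f$ followed by orthogonal projection onto $H^0(M,L^k\otimes K)$. A *Toeplitz operator* is a family with an expansion $\sum_j r^{-j}B^K(f_j)$ in operator norm, where $f_j\in C^\infty(M)$.

**Theorem A.** *In cases (I) and (II) there are a Hermitian holomorphic line bundle $K$ and, for large $k$, unitary isomorphisms $U_r:V_r\to H^0(M,L^k\otimes K)$ with the following properties.*

1. *For every multicurve $\gamma$ there are $f_j^\gamma\in C^\infty(M)$, with $f_0^\gamma=f_\gamma$, such that for every $N$*
$$\Big\|U_rT_r^\gamma U_r^*-\sum_{j<N}r^{-j}B^K(f^\gamma_j)\Big\|=O(r^{-N}).$$
2. *If the sequence is balanced, the choices can be made so that, for all $\gamma$,*
$$\Theta(L^k\otimes K)=-ir\omega+\tfrac12\Theta(K_M),\qquad f_1^\gamma=-\tfrac12\Delta f_\gamma .$$
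3. *If unitaries $U'_r$ onto the same spaces satisfy (1), then $U_r'=\lambda_rG_rU_r$, where $|\lambda_r|=1$ and $G_r$ is a unitary Toeplitz operator. If $U'_r$ and $U_r$ give the same $f^\gamma_1$ for all $\gamma$, one can take $G_r=1+O(1/r)$.*

For the round sphere, $\Delta/r=\Delta_S/N$ in the notation of [MP], so (1) and (2) extend their Result 1. The subprincipal term is printed there with a plus sign, but the two expansions of the Wick symbol in their §5.3 give the minus sign above.

Theorem A does not cover singular moduli spaces. I also do not compare $U_r$ with the gauge-theoretic identification used in [AG].

To state the rigidity theorem, let $h$ run through a sequence tending to $0$. All operators are families indexed by $h$. We write $S\equiv S'$ if $\|S-S'\|=O(h^\infty)$, and call such errors *negligible*. The symbol $\sim$ denotes an asymptotic expansion in operator norm. Our convention is $\{f,g\}=\omega(v_f,v_g)$, with $v_f$ the Hamiltonian vector field.

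**Definition.** Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2d>0$. A *quantization* consists of nonzero finite-dimensional Hilbert spaces $H$ and continuous linear maps $Q:C^\infty(M)\to\operatorname{End}H$ such that
$$\|Q(f)\|=O(1),\quad Q(1)\equiv1,\quad Q(\bar f)=Q(f)^*,\quad Q(f)Q(g)\sim\sum_jh^jQ(C_j(f,g)).$$
Here the $C_j$ are bidifferential operators with $C_0(f,g)=fg$ and $C_1(f,g)-C_1(g,f)=-i\{f,g\}$. The quantization has *rank one* if $(2\pi h)^d\dim H\to\operatorname{Vol}M:=\int\omega^d/d!$.

Suppose that $L$ has curvature $-iq\omega$ and $h^{-1}=r_0+kq$. Fix a compatible almost complex structure. For any Hermitian bundle $E$ with connection, Ma and Marinescu [MM, Theorem 1.1] construct operators $B^E(f)$, for $f\in C^\infty(M,\operatorname{End}E)$, on the kernel of the spin$^c$ Dirac operator twisted by $L^k\otimes E$. They have a bidifferential product expansion with $C_0(f,g)=fg$, and $\|B^E(f)\|\to\sup|f|$. For a line bundle they form a rank one quantization. In the holomorphic setting they are, for large $k$, the operators defined above.

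**Theorem B.** *In this situation assume $H_1(M;\mathbb Z)=0$, and let $Q$ be any rank one quantization. There is a complex line bundle $K$ such that, for any Hermitian metric and connection on $K$, there are unitary isomorphisms $U$ (for small $h$) and differential operators $\alpha^{(j)}$ with*
$$UQ(f)U^*\sim B^K(f)+\sum_{j\ge1}h^jB^K(\alpha^{(j)}f)\qquad\text{for all }f\in C^\infty(M).$$

Unlike [IKP], this assumes the product expansion to all orders.

Sections 2–4 prove Theorem B. Section 5 builds a quantization from operators satisfying polynomial relations, and §6 applies this to the skein algebra.

## 2. Symbol calculus

Let $Q$ be a quantization. We use the Banach–Steinhaus theorem without comment: an estimate $O(h^N)$ for a family of continuous linear maps, valid for each $f$, holds with a constant bounded by a seminorm of $f$.

**Lemma 1.** *The ratio $\operatorname{tr}Q(f)/\dim H$ tends to the mean of $f$. If $f\ne0$, then $\liminf\|Q(f)\|>0$.*

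*Proof.* Since $Q(\{f,g\})=\frac ih[Q(f),Q(g)]+O(h)$, the ratio tends to $0$ for Poisson brackets. A function of mean zero is a finite sum of mean-zero functions supported in Darboux cubes. Each of these is a sum of partial derivatives of compactly supported functions, hence a sum of brackets. This proves the first claim. Apply it to $Q(f)^*Q(f)=Q(|f|^2)+O(h)$ for the second. ∎

Expansions $\sum h^jQ(f_j)$ therefore have unique coefficients. So $\mathcal A=C^\infty(M)[[h]]$, with product $\sum h^jC_j$ and complex conjugation, is an associative unital $*$-algebra. We write its product as juxtaposition. Borel summation defines $Q(a)$ for $a\in\mathcal A$ up to negligible terms, and $Q(a)Q(b)\equiv Q(ab)$.

The product is local, so it defines an algebra $\mathcal A(\Omega)$ for every open $\Omega\subset M$. Let $\mathcal A_c(\Omega)$ consist of the series whose coefficients are supported in a common compact subset of $\Omega$.

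Let $Z=(Z_1,\dots,Z_l)$ be real elements with leading terms $z_a$. For $\xi\in\mathbb R^l$, solve $\partial_se=i(\xi\cdot Z)e$, $e(0)=1$, order by order in $h$. Each coefficient $e_j(s,\xi)$ is $e^{is\xi\cdot z}$ times a polynomial in $(s,\xi)$ with smooth coefficients. The value at $s=1$ is a unitary element $\exp(i\xi\cdot Z)$.

For a tuple $Y$ of self-adjoint operators and $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$, the Weyl functional calculus [An] is
$$f(Y)=\int\hat f(\xi)e^{i\xi\cdot Y}d\xi .$$

**Lemma 2.** *Let $Z_a\in\mathcal A$ be real and let $\hat Z_a\equiv Q(Z_a)$ be self-adjoint. For $s\in[0,1]$,*
$$e^{is\xi\cdot\hat Z}=\sum_{j<N}h^jQ(e_j(s,\xi))+O(h^N\langle\xi\rangle^{C_N}).\tag{2.1}$$
*For $f\in C_c^\infty(\mathbb R^l)$ we have $f(\hat Z)\equiv Q(\Phi f)$, where*
$$\Phi f=f\circ z+\sum_{j\ge1}h^j\sum_{\beta\ne0}c_{j\beta}\cdot(\partial^\beta f)\circ z .$$
*The inner sums are finite, the products are pointwise, and $c_{j\beta}\in C^\infty(M)$.*

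*Proof.* The truncated sum solves the differential equation of the unitary group $e^{is\xi\cdot\hat Z}$ up to $O(h^N\langle\xi\rangle^{C_N})$. Duhamel's formula gives (2.1). Integrate it against $\hat f$. Terms with $\beta=0$ are absent because $e=1$ at $\xi=0$. ∎

The next facts are standard in deformation quantization [F].

**Lemma 3.**

(a) *On a ball with Darboux coordinates $z_a$ there are real $Z_a=z_a+O(h)$ with $\frac ih[Z_a,Z_b]=\{z_a,z_b\}$.*

(b) *If $H^1(\Omega;\mathbb R)=0$, every $\mathbb C[[h]]$-linear $*$-automorphism of $\mathcal A(\Omega)$ equal to the identity modulo $h$ is conjugation by a unitary element.*

(c) *If $\Omega$ is connected, the centre of $\mathcal A(\Omega)$ is $\mathbb C[[h]]$.*

*Proof.* (a) Suppose the first error is $h^ju_{ab}$. The Jacobi identity gives $\sum_{\rm cyc}\{z_a,u_{bc}\}=0$. By the Poincaré lemma there are real $w_a$ with $\{z_a,w_b\}-\{z_b,w_a\}=-u_{ab}$. Add $h^jw_a$ to $Z_a$ and continue.

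(b) If the automorphism is $\mathrm{id}+h^jD+\cdots$, then $D$ is a real derivation of both the pointwise product and the Poisson bracket. Hence $D=\{f,\cdot\}$ with $f$ real. Conjugation by $\exp(-ih^{j-1}f)$ removes this term. The successive corrections converge $h$-adically.

(c) The leading coefficient of a central element Poisson-commutes with every function, so it is constant. Subtract it and repeat. ∎

## 3. Local rigidity

We prove an approximate Stone–von Neumann theorem with ladder operators. A ladder argument is also used for the sphere in [IKP].

Fix $\varepsilon>0$ and put $n_0=\lfloor\varepsilon/h\rfloor$. A *ladder* consists of Hilbert spaces $H_0,\dots,H_{n_0+1}$, with $H_n=0$ for $n<0$, and uniformly bounded maps $b_1,\dots,b_d:H_n\to H_{n-1}$ such that
$$[b_j,b_l]\equiv0,\qquad[b_j,b_l^*]\equiv h\delta_{jl},\qquad\sum_jb_j^*b_j\equiv nh\quad\text{on }H_n,$$
uniformly for $n\le n_0$. All negligible errors in this section are uniform in $n$, so a sum of $O(1/h)$ of them is negligible.

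Given two ladders and $S:H_{n-1}\to H'_{n-1}$, put
$$\Lambda_nS=\frac1{nh}\sum_jb_j'^*Sb_j .$$
By Cauchy–Schwarz, $\|\Lambda_n\|\le1+O(h^\infty)$. When the ladders coincide, $\Lambda_n1\equiv1$.

**Lemma 4.** *Let $W_0:H_0\to H_0'$ be unitary, and put $W_n=\Lambda_nW_{n-1}$. For $n\le n_0$,*
$$b_l'W_n\equiv W_{n-1}b_l,\qquad W_nb_l^*\equiv b_l'^*W_{n-1},\qquad W_n^*W_n\equiv1,\qquad W_nW_n^*\equiv1 .$$

*Proof.* The $W_n$ are uniformly bounded. Put $E_n=b_l'W_n-W_{n-1}b_l$, so that $E_0=0$. The ladder relations give
$$\begin{aligned}nh\,b_l'W_n&\equiv hW_{n-1}b_l+\sum_jb_j'^*(W_{n-2}b_l+E_{n-1})b_j\\&\equiv nh\,W_{n-1}b_l+\sum_jb_j'^*E_{n-1}b_j .\end{aligned}$$
Hence $\|E_n\|\le(1+O(h^\infty))\|E_{n-1}\|+O(h^\infty)$, which proves the first relation.

The adjoints $W_n^*$ obey the same recursion with the ladders exchanged, which gives the second. The first relation also gives $W_n^*W_n\equiv\Lambda_n(W_{n-1}^*W_{n-1})$. The third follows by iteration, and the fourth by symmetry. ∎

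### The ladder at a point

Let $Q$ be a rank one quantization and $x_0\in M$. Choose an arbitrarily small ball $\Omega_0$ centred at $x_0$, with closure inside a Darboux chart $z$ satisfying $z(x_0)=0$. By Lemma 3(a) and a cutoff, there are real $Z_1,\dots,Z_{2d}\in\mathcal A$ satisfying the canonical relations on $\Omega_0$. Order them so that $a_j=(Z_j+iZ_{d+j})/\sqrt2$ satisfies $[a_j,a_l]=0$ and $[a_j,a_l^*]=h\delta_{jl}$ there.

Choose a real function $w$ vanishing exactly on $\overline{\Omega_0}$, and put
$$\hat a_j=(\hat Z_j+i\hat Z_{d+j})/\sqrt2,\qquad P=\sum_j\hat a_j^*\hat a_j+Q(w)^2\ge0 .$$
The leading symbol $p$ of $P$ vanishes only at $x_0$, and equals $|z|^2/2$ on $\Omega_0$. Choose $\varepsilon$ with $\{p\le3\varepsilon\}\subset\Omega_0$, and put $V=\{p<\varepsilon\}$. The cutoff, $w$, $p$ and $\varepsilon$ can be chosen independently of $Q$.

By Lemma 2, the symbol of $\varphi(P)$ is supported in $p^{-1}(\operatorname{supp}\varphi)$, and it equals $1$ over the interior of $\{\varphi=1\}$. This has two consequences.

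* **(L1)** If $a$ vanishes on $\Omega_0$, then $Q(a)\mathbf 1_{[0,2\varepsilon]}(P)\equiv0$.
* **(L2)** If $a\in\mathcal A_c(V)$, then $\varphi(P)Q(a)\equiv Q(a)$ for some $\varphi\in C_c^\infty((-\infty,\varepsilon))$.

**Lemma 5.** *Let $H_n$ be the spectral subspace of $P$ for the interval $|\lambda-nh|<h/2$. For small $h$:*

(a) *The spectrum of $P$ in $[0,2\varepsilon]$ lies within $O(h^\infty)$ of $h\mathbb Z_{\ge0}$.*

(b) *The blocks $b_j:H_n\to H_{n-1}$ of $\hat a_j$ form a ladder, and $\hat a_j\equiv b_j$, $\hat a_j^*\equiv b_j^*$ on $H_n$ for $n\le n_0$.*

(c) $\dim H_0=1$.

*Proof.* By (L1), the operators
$$P-\sum\hat a_j^*\hat a_j,\quad[P,\hat a_j]+h\hat a_j,\quad[P,\hat a_j^*]-h\hat a_j^*,\quad[\hat a_j,\hat a_l],\quad[\hat a_j,\hat a_l^*]-h\delta_{jl}$$
have norm at most $\eta$ on the range of $\mathbf 1_{[0,2\varepsilon]}(P)$, for some $0<\eta=O(h^\infty)$.

(a) Let $Pu=\lambda u$ with $\|u\|=1$ and $2\eta\le\lambda\le2\varepsilon$. Then $\|\hat a_ju\|^2\ge\eta/d$ for some $j$, while $\|(P-\lambda+h)\hat a_ju\|\le\eta$. So $P$ has an eigenvalue within $\sqrt{d\eta}$ of $\lambda-h$. Since $P\ge0$, repeating this reaches an eigenvalue in $[0,2\eta)$ after $O(1/h)$ steps. This proves (a).

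(b) On $H_n$ we have $(P-(n-1)h)\hat a_j\equiv0$. On $H_{n-1}^\perp$ we have $|P-(n-1)h|\ge h/2$. Hence $\hat a_j\equiv b_j$ on $H_n$. The same argument applies to $\hat a_j^*$, and the ladder relations follow.

(c) Put $m=\dim H_0$. Apply Lemma 4 to our ladder and the exact Fock ladder $\operatorname{Sym}^n\mathbb C^d\otimes H_0$, with $b_j=\sqrt h\,\partial_j$. It gives $\dim H_n=m\binom{n+d-1}{d-1}$ for $n\le n_0$. Take $0\le\varphi\in C_c^\infty((-\infty,\varepsilon))$ with $\varphi(0)>0$. A Riemann sum gives
$$\operatorname{tr}\varphi(P)=m(2\pi h)^{-d}\Big(\int_M\varphi(p)\frac{\omega^d}{d!}+o(1)\Big).$$
Lemmas 1 and 2 and the rank one hypothesis give the same formula without the factor $m$. So $m=1$ for small $h$. ∎

**Proposition 6.** *Let $Q,Q'$ be rank one quantizations. Each point has a neighbourhood $V$, a bounded family $W:H\to H'$, and a $*$-isomorphism $\alpha:\mathcal A(V)\to\mathcal A'(V)$ such that, for $a\in\mathcal A_c(V)$,*
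$$WQ(a)\equiv Q'(\alpha a)W,\qquad W^*WQ(a)\equiv Q(a),\qquad WW^*Q'(\alpha a)\equiv Q'(\alpha a).$$
*The map $\alpha$ is a series of differential operators equal to the identity modulo $h$.*

*Proof.* Build both ladders with the same $z,p,\varepsilon$. By Lemma 5(c) there is a unitary $W_0:H_0\to H_0'$. Let $W=\bigoplus_{n\le n_0}W_n$, extended by zero.

Let $\varphi\in C_c^\infty((-\infty,\varepsilon))$. For small $h$, the range of $\varphi(P)$ lies in $\bigoplus_{n<n_0}H_n$. Lemmas 4 and 5 and (L2) therefore give $W^*WQ(a)\equiv Q(a)$ and $WW^*Q'(a)\equiv Q'(a)$ for series $a$ compactly supported in $V$. They also give
$$W\varphi(P)\equiv\varphi(P')W,\qquad(\hat Z_b'W-W\hat Z_b)Q(u)\equiv0\quad(u\in C_c^\infty(V)).\tag{3.1}$$

By (2.1), $e^{is\xi\cdot\hat Z}\varphi(P)$ has an expansion whose symbols are supported in a fixed compact subset of $V$. Their seminorms and the remainders grow polynomially in $\xi$. Duhamel's formula and (3.1) then give, for every $N$,
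$$\big(e^{i\xi\cdot\hat Z'}W-We^{i\xi\cdot\hat Z}\big)\varphi(P)=O(h^N\langle\xi\rangle^{C_N}).$$
Integrating against $\hat f$, we obtain
$$f(\hat Z')\varphi(P')W\equiv Wf(\hat Z)\varphi(P).\tag{3.2}$$

Identify $V$ with a ball by $z$. The maps of Lemma 2 restrict on $V$ to invertible series of differential operators $\Phi_V,\Phi_V'$. Put $\alpha=\Phi'_V\Phi_V^{-1}$. For $f\in C_c^\infty(V)$, take $\varphi=1$ near $p(\operatorname{supp}f)$. Then (3.2) reads $Q'(\Phi_V'f)W\equiv WQ(\Phi_Vf)$. Applying this term by term proves the first relation.

It follows that $Q'(\alpha a)\equiv WQ(a)W^*$. So $\alpha$ preserves products and adjoints on $\mathcal A_c(V)$, and hence on $\mathcal A(V)$ by locality. ∎

**Lemma 7 (Schur's lemma).** *Let $Q$ have rank one and let $\Omega$ be open and connected. Suppose that $S$ is bounded and $[S,Q(a)]\equiv0$ for all $a\in\mathcal A_c(\Omega)$. Then there are bounded scalars $\lambda=\lambda(h)$ with $SQ(a)\equiv\lambda Q(a)$ for all such $a$.*

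*Proof.* Build the ladder at a point of $\Omega$, with $\overline{\Omega_0}\subset\Omega$. Take $\varphi\in C_c^\infty((-\infty,3\varepsilon))$ equal to $1$ on $[0,2\varepsilon]$. Up to negligible terms, $S$ commutes with $\varphi(P)$, $P\varphi(P)$ and $\hat a_j\varphi(P)$. Thus on $H_n$ we have $(P-nh)S\equiv0$ and $\hat a_jS\equiv S\hat a_j$.

Hence $S|_{H_n}$ is negligibly close to its block $S_n:H_n\to H_n$, and $b_jS_n\equiv S_{n-1}b_j$. This gives $S_n\equiv\Lambda_nS_{n-1}$. Since $S_0$ is a scalar $\lambda$, we get $S_n\equiv\lambda$ for all $n\le n_0$. By (L2), the claim holds on $V$.

By Lemma 1, the scalars for overlapping neighbourhoods agree up to $O(h^\infty)$. Connectedness and a partition of unity finish the proof. ∎

## 4. Proof of Theorem B

Let $Q'=B^{\mathbb C}$ be the untwisted Berezin–Toeplitz quantization. Choose a finite cover $(\Omega_i)$ whose nonempty intersections are contractible, with pairs $(\alpha_i,W_i)$ as in Proposition 6.

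**Step 1: transition elements.** By Lemma 3(b), $\alpha_i=\operatorname{Ad}(g_{ij})\circ\alpha_j$ on $\Omega_{ij}=\Omega_i\cap\Omega_j$, for unitary $g_{ij}\in\mathcal A'(\Omega_{ij})$. Choose $g_{ii}=1$ and $g_{ji}=g_{ij}^{-1}$. We claim that there are scalars $\lambda_{ij}(h)$ with
$$Q'(bg_{ij})W_j\equiv\lambda_{ij}Q'(b)W_i\qquad(b\in\mathcal A'_c(\Omega_{ij})).\tag{4.1}$$

Let $\Omega\Subset\Omega_{ij}$ be connected, and let $\tilde g\in\mathcal A'_c(\Omega_{ij})$ equal $g_{ij}$ on $\Omega$. The operator $W_i^*Q'(\tilde g)W_j$ commutes with $Q(\mathcal A_c(\Omega))$ up to negligible terms. Apply Lemma 7 and multiply on the left by $W_i$. This gives (4.1) on $\Omega$. By Lemma 1 the scalar is independent of $\Omega$ up to $O(h^\infty)$, which proves the claim.

Multiplying each side of (4.1) by its adjoint shows $|\lambda_{ij}|\equiv1$. We may therefore take $\lambda_{ij}\in\mathrm U(1)$ and $\lambda_{ji}=\lambda_{ij}^{-1}$.

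**Step 2: removing the scalars.** The $\lambda_{ij}(h)$ need not have asymptotic expansions, but their coboundary does. Indeed, by Lemma 3(c), $g_{ij}g_{jl}g_{li}=e^{ic_{ijl}}$ with $c_{ijl}\in\mathbb R[[h]]$. By (4.1), $\lambda_{ij}\lambda_{jl}\lambda_{li}$ has this series as its expansion.

Let $\delta:C^1\to C^2$ be the coboundary map on $\mathrm U(1)$-valued cochains of the nerve. It is a homomorphism of compact tori, so it is a submersion onto a closed subtorus.

By Borel's lemma, $e^{ic}$ is the Taylor series of a smooth curve in $C^2$. Along our sequence of $h$, this curve is $O(h^\infty)$-close to $\delta\lambda(h)\in\operatorname{im}\delta$. Retract it onto $\operatorname{im}\delta$ near $h=0$ and lift it through $\delta$. We obtain a smooth curve $\nu(h)\in C^1$ with $\delta\nu(h)\equiv\delta\lambda(h)$.

Divide $\lambda_{ij}$ by $\nu_{ij}$, and divide $g_{ij}$ by the Taylor series of $\nu_{ij}$. Now $g_{ij}g_{jl}=g_{il}$ and $\delta\lambda\equiv1$. Thus $\lambda$ is $O(h^\infty)$-close to $\ker\delta$.

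Since $H^1(M;\mathrm U(1))=\operatorname{Hom}(H_1(M;\mathbb Z),\mathrm U(1))=0$, we have $\lambda_{ij}\equiv\theta_i/\theta_j$ with $\theta_i(h)\in\mathrm U(1)$. Replacing $W_i$ by $\theta_iW_i$ gives
$$Q'(bg_{ij})W_j\equiv Q'(b)W_i.\tag{4.2}$$

**Step 3: the line bundle.** The leading terms $g^0_{ij}$ define a line bundle $K$ with frames satisfying $e_j=e_ig^0_{ij}$. Given any Hermitian metric on $K$, rescale the frames by a common positive function so that they have unit length. Choose any Hermitian connection.

We use the calculus $B=B^{\mathbb C\oplus K}$. Its diagonal blocks are $Q'$ and $B^K$. Symbols with values in $\operatorname{Hom}(\mathbb C,K)$ give maps between the two Hilbert spaces. Formula (4.2) also holds for such symbols $b$, because $B(b)\equiv B(b)Q'(\chi)$ for a cutoff $\chi$ equal to $1$ near $\operatorname{supp}b$.

Let $(\chi_i)$ be a partition of unity with $\chi_i\in C_c^\infty(\Omega_i)$. On $\Omega_j$ put $s_j=\sum_i(\chi_i\cdot e_i)g_{ij}$, where the dot denotes the pointwise product. Then $s_j=e_j+O(h)$ and $s_j=s_ig_{ij}$.

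The elements $s_js_j^*$ patch to a global self-adjoint symbol $1+O(h)$. Multiply each $s_j$ on the left by its inverse square root. Then $s_js_j^*=1$, and $s_j^*s_j=1$ because $s_j$ is invertible. The formulas
$$\alpha(a)=s_j\,\alpha_j(a)\,s_j^*\quad\text{on }\Omega_j$$
agree on overlaps. They define a $*$-isomorphism $\alpha=\mathrm{id}+\sum_{j\ge1}h^j\alpha^{(j)}$ from $\mathcal A$ to the symbol algebra of $B^K$.

**Step 4: the unitary.** Let $\tilde s_j$ be compactly supported in $\Omega_j$ and equal to $s_j$ near $\operatorname{supp}\chi_j$. Put
$$W=\sum_jB(\tilde s_j)W_jQ(\chi_j).$$
For $a\in\mathcal A_c(\Omega_i)$, formula (4.2) and $s_j=s_ig_{ij}$ give
$$WQ(a)\equiv\sum_jB(\alpha(\chi_ja)s_j)W_j\equiv B(\alpha(a)s_i)W_i,$$
$$B^K(\alpha a)W\equiv\sum_jB(\alpha(a\chi_j)s_j)W_j\equiv B(\alpha(a)s_i)W_i .$$
Hence $WQ(a)\equiv B^K(\alpha a)W$ for all $a\in\mathcal A$.

For $a\in\mathcal A_c(\Omega_i)$, write $a=a\chi=\chi a$ with a real cutoff $\chi\in C_c^\infty(\Omega_i)$. Apply the two displayed formulas to both $a$ and $\chi$. With Proposition 6 they give
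$$WQ(a)W^*\equiv B^K(\alpha a),\qquad W^*B^K(\alpha a)W\equiv Q(a).$$
Summing over $a=\chi_i$ gives $WW^*\equiv1$ and $W^*W\equiv1$. So $U=W(W^*W)^{-1/2}$ is a unitary isomorphism for small $h$, and $UQ(a)U^*\equiv B^K(\alpha a)$. ∎

## 5. From polynomial relations to a quantization

Let $X_1,\dots,X_m$ be bounded families of self-adjoint operators on nonzero finite-dimensional spaces. Let $\mathcal P$ be the algebra of families $T\sim\sum h^jP_j(X)$, where the $P_j$ are noncommutative polynomials. The commutative image of $P_0$ is called *a leading polynomial* of $T$; it need not be unique. A *relation* is a leading polynomial of the zero family.

**Proposition 8.** *Let $(M,\omega)$ be a closed connected symplectic manifold embedded in $\mathbb R^m$. Assume:*

(a) *$\frac ih[X_a,X_b]$ lies in $\mathcal P$ and has a leading polynomial $p_{ab}$ with $p_{ab}|_M=\{x_a,x_b\}$.*

(b) *There are finitely many relations $p_l$, vanishing on $M$, whose differentials span the complexified conormal space at every point of $M$.*

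(c) *For each $y\in\mathbb R^m\setminus M$, some $T\in\mathcal P$ has a leading polynomial $p$ with $|p(y)|>\sup_h\|T\|$.*

*Let $\mathrm{pr}$ be the normal projection onto $M$, and let $\chi$ be a real cutoff equal to $1$ near $M$ and supported close to $M$. Put $\tilde f=\chi\cdot(f\circ\mathrm{pr})$. Then $Q(f)=\tilde f(X)$ is a quantization. Every $T\in\mathcal P$ with leading polynomial $p$ satisfies $T\equiv Q(a)$ for some $a=p|_M+O(h)$.*

*Proof.* Write $E(\xi)=e^{i\xi\cdot X}$ and $\mathrm{Op}(f)=f(X)$. The Trotter formula gives $\|E(\xi+i\eta)\|\le e^{C|\eta|}$. By the Paley–Wiener theorem, $\mathrm{Op}$ is an operator-valued distribution supported in a fixed ball. It therefore extends to $C^\infty(\mathbb R^m)$, with $\mathrm{Op}(1)=1$.

**Step 1: calculus on $\mathbb R^m$.** Call a family $S(\zeta)$, depending on a real vector $\zeta$, *tame* if it has an expansion $\sum h^jS_j(\zeta,X)$ with polynomial $S_j$ and remainders $O(h^N\langle\zeta\rangle^{C_N})$. Tame families are stable under sums, products, and integration of a parameter over $[0,1]$.

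By (a) and the Leibniz rule, $[X_a,\mathcal P]\subset h\mathcal P$. Taylor's formula and the unitarity of $E$ give
$$E(\xi)X_aE(-\xi)=X_a+i[\xi\cdot X,X_a]+h^2(\text{tame}).$$
In particular, conjugation by $E(\xi)$ preserves tameness.

The unitary $G(s)=E(s\xi)E(s\eta)E(-s\xi-s\eta)$ satisfies $G'=\Gamma G$, where
$$\begin{aligned}\Gamma(s)&=iE(s\xi)\big(\xi\cdot X-E(s\eta)(\xi\cdot X)E(-s\eta)\big)E(-s\xi)\\&=-s[\xi\cdot X,\eta\cdot X]+h^2(\text{tame}).\end{aligned}$$
Since $\Gamma$ is $h$ times a tame family, the Dyson expansion gives
$$G(1)=1-\tfrac12[\xi\cdot X,\eta\cdot X]+h^2(\text{tame}).$$
As $G(1)=1$ at $\xi=0$, we may take all terms other than $1$ to vanish at $\xi=0$. Integrating $E(\xi)E(\eta)=G(1)E(\xi+\eta)$ against $\hat f(\xi)\hat g(\eta)$ yields
$$\begin{aligned}\mathrm{Op}(f)\mathrm{Op}(g)\sim{}&\mathrm{Op}(fg)+\tfrac12\sum_{a,b}[X_a,X_b]\,\mathrm{Op}(\partial_af\,\partial_bg)\\&+\sum_{j\ge2}h^j\sum_{\alpha\ne0,\,\beta}P_{j\alpha\beta}(X)\,\mathrm{Op}(\partial^\alpha f\,\partial^\beta g),\end{aligned}\tag{5.1}$$
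with finite inner sums.

Similarly,
$$-i\partial_{\xi_a}E(\xi)=\Big(\int_0^1E(s\xi)X_aE(-s\xi)\,ds\Big)E(\xi)=(X_a+h(\text{tame}))E(\xi).$$
So $X_a\mathrm{Op}(f)-\mathrm{Op}(x_af)$ has an expansion in terms $h^jP_{j\alpha}(X)\mathrm{Op}(\partial^\alpha f)$ with $j\ge1$. We can thus absorb all factors $X_a$, one power of $h$ at a time. For $T\in\mathcal P$ with leading polynomial $p$, this gives differential operators $D_j$ such that
$$T\,\mathrm{Op}(f)\sim\mathrm{Op}(pf)+\sum_{j\ge1}h^j\mathrm{Op}(D_jf).\tag{5.2}$$
Substituting in (5.1) gives bidifferential operators $\tilde C_j$ with
$$\mathrm{Op}(f)\mathrm{Op}(g)\sim\sum_jh^j\mathrm{Op}(\tilde C_j(f,g)),\quad\tilde C_0=fg,\quad\tilde C_1=\frac1{2i}\sum p_{ab}\,\partial_af\,\partial_bg.\tag{5.3}$$

**Step 2: localization on $M$.** Let $y\notin M$. After rescaling $T$ in (c), we have $\|T\|\le\kappa<1$, and $|p|\ge1$ on a neighbourhood $\Omega$ of $y$. For $f\in C_c^\infty(\Omega)$ and fixed $N$, formula (5.2) gives
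$$\mathrm{Op}(f)=T^N\mathrm{Op}(p^{-N}f)+O(h).$$
For $u$ with fixed compact support, $\|\mathrm{Op}(u)\|\le\|\hat u\|_{L^1}\le C\|u\|_{C^{m+1}}$. Hence $\limsup\|\mathrm{Op}(f)\|\le C_f\kappa^NN^{m+1}$ for every $N\ge1$, and so $\|\mathrm{Op}(f)\|\to0$.

Take $\psi\in C_c^\infty(\Omega)$ equal to $1$ near $\operatorname{supp}f$. By (5.1), $(1-\mathrm{Op}(\psi))\mathrm{Op}(f)\equiv0$. Since $\|\mathrm{Op}(\psi)\|\to0$, we get $\mathrm{Op}(f)\equiv0$. By a partition of unity, $\mathrm{Op}(f)\equiv0$ whenever $f$ vanishes near $M$. In particular $Q(1)\equiv1$.

**Step 3: restriction to $M$.** By (b) and Hadamard's lemma, the $p_l$ generate, near $M$, the ideal of smooth functions vanishing on $M$. So $\chi\cdot(x-\mathrm{pr}\,x)_a=\sum_lp_lu_{la}$ for fixed smooth $u_{la}$ compactly supported in the tubular neighbourhood. For $F\in C^\infty(\mathbb R^m)$ we then have
$$\chi\cdot(F-F\circ\mathrm{pr})=\sum_lp_l\,I_lF,\qquad I_lF=\sum_au_{la}\int_0^1\partial_aF\big(\mathrm{pr}\,x+s(x-\mathrm{pr}\,x)\big)\,ds .$$
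Apply Step 2, and (5.2) with $T=0$ and $p=p_l$. This gives
$$\mathrm{Op}(F)\sim Q(F|_M)-\sum_{j\ge1}h^j\sum_l\mathrm{Op}(D_{lj}I_lF).$$

At a point of $M$, each derivative of $I_lF$ is a finite combination of derivatives of $F$ at that point, with smooth coefficients. Iterating therefore gives
$$\mathrm{Op}(F)\sim Q(F|_M)+\sum_{j\ge1}h^jQ(R_jF),\tag{5.4}$$
where each $R_j$ is a differential operator followed by restriction to $M$.

Formulas (5.3) and (5.4) give a bidifferential product expansion for $Q$, with
$$C_1(f,g)=\tfrac1{2i}\{f,g\}+R_1(\tilde f\tilde g).$$
The last term is symmetric, so $Q$ is a quantization. The assertion about $T$ follows from (5.2) with $f=1$ and from (5.4). ∎

## 6. Proof of Theorem A

Put $h=1/r$, and let $\mathcal X$ be the $\mathrm{SL}_2(\mathbb C)$ character variety of the free group $\pi_1\Sigma^\circ$. We use the following standard facts.

**(F1) Skein algebra** [Bu, PS, T, BFK]. The skein algebra $\mathcal S$ of $\Sigma^\circ$ is free over $\mathbb C[A^{\pm1}]$ on multicurves, and links have coordinates in $\mathbb Z[A^{\pm1}]$. Reversing a product of two multicurves replaces $A$ by $A^{-1}$. There is an isomorphism $\mathcal S/(A+1)\cong\mathbb C[\mathcal X]$, $s\mapsto f_s$, sending a knot to minus its trace function. For $A=-e^{i\pi h/2}$, the value of $\frac ih[s,s']$ at $h=0$ is the Goldman bracket $\{f_s,f_{s'}\}$. It restricts on $M$ to the Poisson bracket of $\omega$. This fixes the sign of $\omega$.

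**(F2) TQFT** [BHMV]. The algebra $\mathcal S$ acts on $V_r$ by $s\mapsto T_r^s$, and $T_r^{\mu_i}=-2\cos(\pi c_i/r)$. At our value of $A$, the Hermitian form on the space of any coloured surface is definite: in the norm formula [BHMV, Theorem 4.11], the sign does not depend on the internal colours.

**(F3) Tangent spaces.** $M$ is a submanifold of the smooth locus of $\mathcal X$, and $T_\rho\mathcal X=H^1(\pi_1\Sigma^\circ;\mathfrak{sl}_2)$. The subspace $T_\rho M\otimes\mathbb C$ consists of the classes restricting to zero on each $\langle\mu_i\rangle$.

**(F4) Global geometry.** By [NS, MS, Bi], $M$ is a smooth projective moduli space of rank two stable bundles with fixed determinant, parabolic in case (I), with Kähler form $\omega$. It is irreducible and unirational: after a twist, the bundles are extensions of a fixed line bundle by $\mathcal O$, and the flags vary in $(\mathbb P^1)^n$. Hence $H^{0,2}(M)=0$, and $M$ is simply connected [S]. The form $q\omega$ is prequantizable because the $q_i$ are integers with even sum [MW1].

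**(F5) Dimension** [W, MW2]. The leading term of the Verlinde formula is the symplectic volume: $(2\pi/r)^d\dim V_r\to\operatorname{Vol}M$.

We need a norm bound for curves that are not simple. It will exclude the real points of $\mathcal X$ that are not unitary.

**Lemma 9.** *Every $w\in\pi_1\Sigma^\circ$ is represented by a banded knot $\kappa\subset\Sigma^\circ\times[0,1]$ with $\|T_r^\kappa\|\le2$ for all $r\ge3$.*

*Proof.* Create two nearby points of colour $2$ by a cup. Move one of them around $w$, avoiding all the other points. Close with a cap. The resulting knot represents $w$, and $T_r^\kappa=C^\dagger bC$, where $C$ is the cup map and $b$ is the map of a braid.

The map $b$ preserves the Hermitian form, and $C^\dagger C$ is the loop value $-2\cos(\pi/r)$. Both forms are definite by (F2). For the associated norms, $b$ is therefore unitary and $\|C\|^2=\|C^\dagger\|^2\le2$. ∎

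### Part (1)

Choose multicurves $\gamma_1,\dots,\gamma_m$ whose functions $x_a=f_{\gamma_a}$ generate $\mathbb C[\mathcal X]$. They embed $\mathcal X$ in $\mathbb C^m$ and $M$ in $\mathbb R^m$. Put $X_a=T_r^{\gamma_a}$.

Let $s\in\mathcal S$, and let $p$ be any polynomial representing $f_s$. With any ordering of the monomials, $s=p(\gamma_1,\dots,\gamma_m)+(A+1)s'$ for some $s'\in\mathcal S$. Every $T_r^{s'}$ is bounded. Iterating shows that $T_r^s\in\mathcal P$, with leading polynomial $p$.

We obtain three kinds of relations, all vanishing on $M$.

* Taking $s=0$ gives every polynomial vanishing on $\mathcal X$.
* Since $\pi c_i/r=t_i+\text{const}\cdot h$, (F2) gives $f_{\mu_i}+2\cos t_i$.
* In case (II), $\operatorname{tr}\rho(w)+\operatorname{tr}\rho(w\mu_1)$ is a relation for every $w$.

For the last, note that the colours $2$ and $r-1$ fuse only to $r-2$. The twist of colour $c$ is $\theta_c=(-1)^{c-1}A^{c^2-1}$. So changing a crossing between a knot and the vertical strand at the marked point multiplies its operator by
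$$\theta_{r-2}/(\theta_2\theta_{r-1})=A^{-2r}=-1.$$
Thus $T_r^\kappa+T_r^{\kappa'}=0$ for suitable knots $\kappa,\kappa'$ representing $w$ and $w\mu_1$.

We now check the hypotheses of Proposition 8.

(a) This follows from (F1).

(b) The relations of the first kind cut out $T_\rho\mathcal X$. In case (I), $H^1(\langle\mu_i\rangle;\mathfrak{sl}_2)$ is one-dimensional and is detected by $df_{\mu_i}$, because $0<t_i<\pi$. In case (II), the differential of the third relation on a cocycle $u$ is $-\operatorname{tr}(\rho(w)u(\mu_1))$. By irreducibility the $\rho(w)$ span all $2\times2$ matrices, so these differentials all vanish only if $u(\mu_1)=0$. In both cases (F3) and compactness give (b).

(c) If $y\notin\mathcal X$, use $T=0$ and a relation not vanishing at $y$. Otherwise $y$ is the character of a semisimple representation $\rho$. If $|\operatorname{tr}\rho(w)|>2$ for some $w$, use Lemma 9.

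In the remaining case the character is bounded, and so is the image of $\rho$. This is clear for diagonal $\rho$. For irreducible $\rho$, pair with a basis of the matrix algebra contained in the image. So $\rho$ is conjugate into $\mathrm{SU}_2$. Since $y\notin M$, some relation $f_{\mu_i}+2\cos t_i$ is nonzero at $y$, and we use $T=0$ again.

Proposition 8 gives a quantization $Q$ on $V_r$ with $T_r^\gamma\equiv Q(a_\gamma)$ and $a_\gamma=f_\gamma+O(h)$. It has rank one by (F5), and Theorem B applies by (F4). Since $H^{0,2}(M)=0$, the bundle $K$ admits a holomorphic structure. Taking any Hermitian metric and its Chern connection proves (1).

### Part (2)

For a Toeplitz operator $S\sim B^K(f_0)+hB^K(f_1)+\cdots$, put $\sigma(S)=f_1+\frac12\Delta f_0$. The real $(1,1)$-form
$$\omega_1=i\Theta(L^k\otimes K)-r\omega-\tfrac i2\Theta(K_M)$$
does not depend on $k$. We use Charles's subprincipal calculus [C1, C2], written in the parameter $h$. If $S,S'$ have leading symbols $f,g$, then
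$$\sigma\big(\tfrac12(SS'+S'S)\big)=f\sigma(S')+g\sigma(S),\tag{6.1}$$
$$\sigma\big(\tfrac ih[S,S']\big)=\{\sigma(S),g\}+\{f,\sigma(S')\}-\omega_1(v_f,v_g).\tag{6.2}$$

As in [D1], we view the first correction as a derivation. Extend $f_\gamma\mapsto T_r^\gamma$ linearly from the multicurve basis to a map $f\mapsto T[f]$ on $\mathbb C[\mathcal X]$. Replacing $A$ by $A^{-1}$ replaces $h$ by $-h$, so (F1) gives
$$\tfrac12(T[f]T[g]+T[g]T[f])=T[fg]+O(h^2),\qquad\tfrac ih[T[f],T[g]]=T[\{f,g\}]+O(h^2).\tag{6.3}$$
Put $Yf=\sigma(U_rT[f]U_r^*)\in C^\infty(M)$. By (6.1) and (6.3), $Y(fg)=fYg+gYf$. So $Y$ is a section of $T\mathcal X|_M$. Its components $Yx_a$ are smooth and real.

We claim that $Y$ kills the relations listed above. In the balanced case (I), $T[f_{\mu_i}+2\cos t_i]=0$ exactly. In case (II), expand $T_r^\kappa+T_r^{\kappa'}=0$ in multicurves and add its adjoint. The coefficients lie in $\mathbb Z[A^{\pm1}]$, so those of the sum are even in $h$. Hence $T[f_\kappa+f_{\kappa'}]=O(h^2)$, which proves the claim. By the verification of (b), $Y$ is a real vector field tangent to $M$.

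Now (6.2) and (6.3) give
$$Y\{f,g\}-\{Yf,g\}-\{f,Yg\}=-\omega_1(v_f,v_g).$$
The left side is $-(\mathcal L_Y\omega)(v_f,v_g)$, and the $dx_a$ span $T^*M$. So $\omega_1=\mathcal L_Y\omega$ is exact.

By the $\partial\bar\partial$-lemma, we can change the metric of $K$ so that $\omega_1=0$. This is the curvature formula in (2). Apply Theorem B with the new metric and repeat the argument. The new $Y$ preserves $\omega$. Since $M$ is simply connected, $Y=\{F,\cdot\}$ for a real function $F$.

Replace $U_r$ by $e^{-iB^K(F)}U_r$. By Lemma 2 this preserves (1). It subtracts $\{F,f\}$ from $\sigma$ for every operator with leading symbol $f$. Thus $Y=0$, that is, $f_1^\gamma=-\frac12\Delta f_\gamma$ for all $\gamma$.

### Part (3)

Suppose $U_r'$ satisfies (1). By Lemma 2, $U_r'Q(f)U_r'^*=\tilde f(U_r'XU_r'^*)$ is Toeplitz with leading symbol $f$. The same holds for $U_r$. So conjugation by $U_r'U_r^*$ induces a $*$-automorphism of the Toeplitz symbol algebra equal to the identity modulo $h$.

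By Lemma 3(b), it is conjugation by a unitary symbol $u$. Lemma 7 on $\Omega=M$, applied to $B^K(u)^*U_r'U_r^*$, gives $U_r'U_r^*\equiv\lambda_rB^K(u)$, and we may take $|\lambda_r|=1$. Put $G_r=\lambda_r^{-1}U_r'U_r^*$.

Write $u=e^{iF}+O(h)$. Conjugation by $G_r$ changes $f_1^\gamma$ by $\{F,f_\gamma\}$. If all these changes vanish, $F$ is constant and can be absorbed into $\lambda_r$. ∎

## 7. Two consequences

**Exact symbols.** Conjecture 1 of [MP] asks for exact symbols in higher genus, on a toric model of $M$. In our cases they exist on $M$ itself.

**Corollary 10.** *Fix $x\in M$ and a multicurve $\gamma$. For large $r$ there are $F_r\in C^\infty(M)$ with $U_rT_r^\gamma U_r^*=B^K(F_r)$ exactly, and $F_r\sim\sum r^{-j}f_j^\gamma$ in $C^\infty(M\setminus\{x\})$.*

*Proof.* For any ball $\Omega$, the map $B^K$ sends $C_c^\infty(\Omega)$ onto the space of all endomorphisms. Indeed, an endomorphism orthogonal to the image has a kernel vanishing on the diagonal over $\Omega$. That kernel is holomorphic in one variable and antiholomorphic in the other, so it is zero. Now take a Borel sum of $\sum r^{-j}f_j^\gamma$, and correct it by a function supported within distance $1/r$ of $x$. ∎

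**Mapping classes.** Let $\phi$ be a diffeomorphism of $\Sigma$ equal to the identity near the marked points. It acts on $V_r$ by a unitary $R_r(\phi)$, defined up to phase, with $R_r(\phi)T_r^\gamma R_r(\phi)^*=T_r^{\phi\gamma}$. It acts on $M$ by a symplectomorphism $\phi_M$ with $f_{\phi\gamma}\circ\phi_M=f_\gamma$.

Say that a unitary family $\mathcal F_r$ *quantizes* $\phi_M$ if $S\mapsto\mathcal F_r^*S\mathcal F_r$ preserves Toeplitz operators and composes leading symbols with $\phi_M$. This is the Egorov property of the quantum maps of [Z].

**Corollary 11.** *If $\mathcal F_r$ quantizes $\phi_M$, then $U_rR_r(\phi)U_r^*=\lambda_r\mathcal F_rG_r$, where $|\lambda_r|=1$ and $G_r$ is a unitary Toeplitz operator.*

*Proof.* The unitaries $\mathcal F_r^*U_rR_r(\phi)$ satisfy Theorem A(1). Apply Theorem A(3). ∎
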